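\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{{\cal D}}
\newcommand{\G}{{\cal G}}
\newcommand{\A}{{\cal A}}
\newcommand{\T}{{\cal T}}
\newcommand{\K}{{\cal K}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\bc}{{\bf C}}
\newcommand{\st}{\stackrel{\wedge}{,}}
\newcommand{\jp}{\tfrac12}
\newcommand{\ti}{\tilde}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf Chiral decomposition of the $q\to\infty$ WZW model\\ as division in a groupoid}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Klim\v c\'{\i}k showed that the phase space of the $q\to\infty$ limit of the quasitriangular WZW model splits into two chiral halves, each having an anomalous Poisson-Lie symmetry and a dual description. We give a short proof. The phase space is a groupoid, and the chiral half consists of the arrows that start in the Weyl chamber. The chiral decomposition turns out to be the division of arrows, and the duality their inversion, so that a single identity for the symplectic form proves both. A splitting of the loop algebra gives the non-degeneracy of the chiral form, previously argued only formally, together with the exchange relations.
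\end{abstract}

\section{Introduction}

Our aim is a short and self-contained proof of the structure theorem for the $q\to\infty$ limit of the quasitriangular WZW model \cite{K04}. The theorem is due to Klim\v c\'{\i}k \cite[Theorems 4--7 and their corollaries]{K06}. It says that the phase space $S_\infty$ of the model is a reduced product of two copies of a chiral phase space $M_\infty$, that $M_\infty$ is Poisson-Lie symmetric, and that $M_\infty$ can be described in the same way by either of two loop groups $G_R$ and $G_L$.

In \cite{K06} each assertion has its own argument. The decomposition of the symplectic form and the duality are two separate calculations, and the chiral moment map is treated by a reduction of $M_\infty\times M_\infty$. Closedness of the form is deduced from a quoted Jacobi identity. Non-degeneracy is transferred from finite dimensions, a step which the author marks as not rigorous. The review \cite{K08} omits the proofs, and we know of no other proof.

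The simplification comes from the groupoid multiplication on $S_\infty$, which \cite{K06} leaves unused. We observe that the map defining the chiral decomposition is the division $(s_1,s_2)\mapsto s_1/s_2$ of two arrows with a common source, and that the duality map is the inversion. Both statements about symplectic forms are then cases of
$$\omega(s_1/s_2)=\omega(s_1)-\omega(s_2),$$
which takes a few lines to check. Moreover, $M_\infty$ is a submanifold of $S_\infty$ with an explicit symplectic complement, and so it inherits non-degeneracy and symmetry directly. We use no result of \cite{K06}. The only theorems quoted are the classical Iwasawa, Birkhoff and Cartan decompositions.

The tools themselves are known. Affine Poisson groups were defined by Dazord and Sondaz \cite{DS}, and their symplectic groupoids were constructed by Lu \cite{Lu}, extending \cite{LW}. The shape of the symplectic form goes back to Alekseev and Malkin \cite{AM}. \v Severa \cite{Se} derived the form and its multiplicativity from flat connections on a square, and \cite{BIL} gives a general treatment. Restriction to the preimage of a Weyl chamber is the cross-section construction of Guillemin and Sternberg \cite{GS}, and recovering a groupoid from such a piece is familiar from Morita equivalence \cite{Xu}. What we add is the identification of the maps of \cite{K06} with groupoid operations, and the resulting proof, valid for loop groups.

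The paper is organized as follows. Section 2 introduces the groupoid and proves the division identity. Section 3 inverts the symplectic form and finds the moment maps. Section 4 contains the main theorem and, as a by-product, the exchange relations.

\section{Affine Poisson groups}

We use the description of affine Poisson groups by their doubles \cite{DS,Lu}. Let $D$ be a Lie group whose Lie algebra $\D$ has a non-degenerate invariant symmetric form $(.,.)$. Let $G^*,G_L,G_R$ be subgroups with isotropic Lie algebras $\G^*,\G_L,\G_R$. We assume that the product maps
\begin{equation}\label{fac}
G_R\times G^*\to D,\qquad G^*\times G_L\to D
\end{equation}
are diffeomorphisms onto open sets. In particular $\D=\G_R\dotplus\G^*=\G_L\dotplus\G^*$, and we write $p_R,p_L$ for the projectors on $\G_R,\G_L$ along $\G^*$. The group $D$ may be finite-dimensional or one of the loop groups of Section 4. For $\D$-valued $1$-forms we put
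$$(\alpha\st\alpha')(w,w')=(\alpha(w),\alpha'(w'))-(\alpha(w'),\alpha'(w)).$$

\head{Definition 1} A covector at $s\in D$ is {\it regular} if it equals $\alpha_x=(x,ds\,s^{-1})$ for some $x\in\D$. Its restrictions to submanifolds are also called regular. A closed $2$-form $\omega$ is {\it symplectic} if $w\mapsto\omega(.,w)$ is a bijection from tangent vectors onto regular covectors. The inverse bivector is then given by $\Pi(.,\omega(.,w))=w$.

\medskip\noindent
Bivectors will be evaluated on regular covectors. In finite dimensions all covectors are regular, so these are the usual notions.

On $G^*$ put $\rho_x=(x,du\,u^{-1})$ and $\lambda_x=(x,u^{-1}du)$. Since $\G^*$ is isotropic, $x$ may be taken in $\G_L$ or in $\G_R$ at will. The affine Poisson structure of $G^*$, its opposite, and the bivector of the double are
\begin{align}
\Pi^*(\rho_\eta,\rho_{\eta'})&=-(\Ad_u^{-1}\eta,\,p_R\Ad_u^{-1}\eta'),&&\eta,\eta'\in\G_L,\label{pi}\\
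\Pi^*_{op}(\rho_\xi,\rho_{\xi'})&=-(\Ad_u^{-1}\xi,\,p_L\Ad_u^{-1}\xi'),&&\xi,\xi'\in\G_R,\label{piop}\\
\Pi_D(.,\alpha_x)&=(\Ad_sp_L\Ad_s^{-1}x+p_Rx-x)\,s,&&x\in\D.\label{piD}
\end{align}
We do not assume that they satisfy the Jacobi identity.

A point of the open set $S=G_RG^*\cap G^*G_L$ has unique factorizations
$$s=kb=cg,\qquad k\in G_R,\quad b,c\in G^*,\quad g\in G_L.$$
In the notation of \cite{K06}, $\Lambda_L(s)=c$, $\Lambda_R(s)=b^{-1}$, $\Xi_L(s)=k$ and $\Xi_R(s)=g^{-1}$. We regard $s$ as an arrow with {\it source} $b$ and {\it target} $c=kbg^{-1}$. Arrows are composed by multiplying their factors $k$ and their factors $g$, which makes $S$ a groupoid with the set of units $G^*$. The inverse of $s$, and the quotient $s_1\circ\bar s_2$ of two arrows with the same source $b$, are
\begin{equation}\label{div}
\bar s=k^{-1}c=bg^{-1},\qquad s_1/s_2=(k_1k_2^{-1})c_2=k_1bg_2^{-1}=c_1(g_1g_2^{-1}).
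\end{equation}

Introduce the $1$-forms
$$\theta_k=dk\,k^{-1},\quad\theta_b=\Ad_s(b^{-1}db),\quad\theta_c=dc\,c^{-1},\quad\theta_g=\Ad_s(g^{-1}dg).$$
They are the components of $ds\,s^{-1}=\theta_k+\theta_b=\theta_c+\theta_g$ in the two splittings
\begin{equation}\label{two}
\D=\G_R\dotplus\Ad_s\G^*=\G^*\dotplus\Ad_s\G_L
\end{equation}
into isotropic subspaces. (These are the original splittings conjugated by $k$ and by $c$.) The $2$-form of \cite[(3.6)]{K06} is
\begin{equation}\label{om}
\omega=\jp(\theta_c\st\theta_k)+\jp(\theta_b\st\theta_g).
\end{equation}
We write $\omega(f)$ for its pull-back by a map $f$ with values in $S$.

\head{Lemma 1} {\it On pairs of arrows with a common source,
\begin{equation}\label{sub}
\omega(s_1/s_2)=\omega(s_1)-\omega(s_2).
\end{equation}
Furthermore $\omega(\bar s)=-\omega(s)$, and, with $\beta=db\,b^{-1}$, $\kappa=k^{-1}dk$, $\gamma=\Ad_b(g^{-1}dg)$,}
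\begin{equation}\label{F}
2\omega=(\beta\st\kappa+\gamma)+(\kappa\st\gamma).
\end{equation}

\head{Proof:} From $c_i=k_ibg_i^{-1}$ we get $dc_i\,c_i^{-1}=\Ad_{k_i}(\beta+\kappa_i-\gamma_i)$. By (\ref{div}), the forms $\theta_c,\theta_k,\theta_b,\theta_g$ of the arrow $s_1/s_2$ are therefore the images under $\Ad_{k_1}$ of
$$\beta+\kappa_1-\gamma_1,\qquad\kappa_1-\kappa_2,\qquad\beta+\kappa_2-\gamma_2,\qquad\gamma_1-\gamma_2.$$
By isotropy, all pairings of two $\kappa$'s or of two $\gamma$'s vanish. Hence
$$2\omega(s_1/s_2)=(\beta-\gamma_1\st\kappa_1-\kappa_2)+(\beta+\kappa_2\st\gamma_1-\gamma_2).$$
The mixed terms $(\gamma_1\st\kappa_2)$ and $(\kappa_2\st\gamma_1)$ cancel. What remains is $F_1-F_2$, where $F$ is the right-hand side of (\ref{F}). Since $F$ vanishes on units, the choice $s_2=b$ gives (\ref{F}), and hence (\ref{sub}). The choice $s_1=b$ gives $\omega(\bar s)=-\omega(s)$. \fin

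\section{Poisson-Lie symmetry}

\head{Definition 2} Let $\mu$ be a Poisson map from $(P,\Pi)$ to an affine Poisson group. Following \cite{Lu}, we call $\mu$ a {\it moment map}. The vector fields $\Pi(\mu^*\rho_x,.)$ form the associated {\it right} Poisson-Lie symmetry, and the fields $\Pi(.,\mu^*\lambda_x)$ the {\it left} one.

\medskip\noindent
The next theorem contains Theorems 1--3 of \cite{K06}. Its third part is stated for submanifolds, so that it will also cover the chiral models.

\head{Theorem 1} {\it
1) The form $\omega$ is symplectic on $S$, with inverse $\Pi_D$.

\noindent 2) For $\xi\in\G_R$ and $\eta\in\G_L$,
\begin{equation}\label{mom}
\omega(.,\xi s)=(\xi,dc\,c^{-1})=\Lambda_L^*\rho_\xi,\qquad
\omega(.,s\eta)=(\eta,b^{-1}db)=-\Lambda_R^*\rho_\eta.
\end{equation}
3) Let $P$ be a symplectic submanifold of $S$, for instance $S$ itself. If all the fields $\xi s$ are tangent to $P$, then $\Lambda_L:P\to(G^*,\Pi^*_{op})$ is a moment map, and its right symmetry is the infinitesimal action $s\mapsto h^{-1}s$ of $G_R$. If all the fields $s\eta$ are tangent to $P$, then $\Lambda_R:P\to(G^*,\Pi^*)$ is a moment map, and its right symmetry is the infinitesimal action $s\mapsto sh$ of $G_L$.}

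\head{Proof:} 1) Put
$$\vartheta=\theta_k-\theta_c=\theta_g-\theta_b.$$
Pair each summand of $2\,ds\,s^{-1}=\theta_k+\theta_c+\theta_g+\theta_b$ with that expression for $\vartheta$ in which it occurs. By isotropy, the result is
\begin{equation}\label{flat}
\omega(w,w')=(ws^{-1},\vartheta(w')),\qquad\text{that is,}\qquad\omega(.,w')=\alpha_{\vartheta(w')}.
\end{equation}
Given $x\in\D$, use (\ref{two}) to write $x=x_k-x_c=x_g-x_b$, with $x_k\in\G_R$, $x_c\in\G^*$, $x_g\in\Ad_s\G_L$, $x_b\in\Ad_s\G^*$. (Here we use the splittings $\G_R\dotplus\G^*$ and its analogue $\Ad_s(\G_L\dotplus\G^*)$; the components of a vector are then read off from (\ref{two}).) The equation $\vartheta(w)=x$ has exactly one solution,
$$w=(x_c+x_g)s=(x_k+x_b)s.$$
Since $x_g=\Ad_sp_L\Ad_s^{-1}x$ and $x_c=p_Rx-x$, this solution is (\ref{piD}).

For closedness, let $H(\alpha)$ be the $3$-form $([\alpha_1,\alpha_2],\alpha_3)$, where $\alpha_i=\alpha(w_i)$. If $\alpha,\alpha'$ are right Maurer-Cartan forms with values in isotropic subalgebras, then $H(\alpha)=H(\alpha')=0$, and
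$$d(\alpha\st\alpha')=\sum_{\rm cyclic}\Bigl(([\alpha_1,\alpha_2],\alpha'_3)-([\alpha'_1,\alpha'_2],\alpha_3)\Bigr)=H(\alpha'-\alpha).$$
(This is the Polyakov-Wiegmann identity.) For left Maurer-Cartan forms the sign is opposite. As $(\theta_b\st\theta_g)=(b^{-1}db\st g^{-1}dg)$, we obtain
$$2\,d\omega=H(\vartheta)-H(\Ad_s^{-1}\vartheta)=0.$$

2) For $w=\xi s$ we have $\theta_b(w)=0$, so $\vartheta(w)=\theta_g(w)=\xi-\theta_c(w)$. By (\ref{flat}) and isotropy, $\omega(.,w)=(\theta_c,\theta_g(w))=(\theta_c,\xi)$. For $w=s\eta$ we have $\theta_c(w)=0$, so $\vartheta(w)=\theta_k(w)=\Ad_s\eta-\theta_b(w)$, and likewise $\omega(.,w)=(\theta_b,\Ad_s\eta)$.

3) Let $\Pi$ be the inverse of $\omega|_P$. Under the respective tangency assumptions, (\ref{mom}) restricts to $P$ and says that $\Pi(\Lambda_L^*\rho_\xi,.)=-\xi s$ and $\Pi(\Lambda_R^*\rho_\eta,.)=s\eta$. These fields generate the stated actions. It follows that
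\begin{align*}
\Pi(\Lambda_L^*\rho_\xi,\Lambda_L^*\rho_{\xi'})&=(\xi,(dc\,c^{-1})(\xi's))=(\xi,\xi'-\Ad_cp_L\Ad_c^{-1}\xi'),\\
\Pi(\Lambda_R^*\rho_\eta,\Lambda_R^*\rho_{\eta'})&=(\eta,(b^{-1}db)(s\eta'))=(\eta,\eta'-\Ad_b^{-1}p_R\Ad_b\eta').
\end{align*}
Since $(\xi,\xi')=(\eta,\eta')=0$, these are (\ref{piop}) at $u=c$ and (\ref{pi}) at $u=b^{-1}$. \fin

\noindent{\bf Remark.} The bivectors $\Pi^*$ and $\Pi^*_{op}$ inherit the Jacobi identity from $S$ through the surjective submersions $\Lambda_R$ and $\Lambda_L$. They are affine: the bracket of their right-invariant forms corresponds to the commutator of the fields $s\eta$, respectively $-\xi s$, and these fields form Lie algebras. By Lemma 1, $S$ is a symplectic groupoid over $G^*$.

\section{The $q\to\infty$ model on a compact group}

\subsection{The loop double and the limit}

Let $K\subset SU(m)$ be a compact, connected, simply connected simple group with Lie algebra $\K$, maximal torus $T$ and Iwasawa decomposition $K^\bc=KAN$. Denote by $\T$ and $\A=i\T$ the Lie algebras of $T$ and $A$. Let $A_+\subset A$ be the exponential of the open positive Weyl chamber, $\bar A_+$ its closure, and $A_-=A_+^{-1}$.

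Take for $D$ the real group of smooth loops in $K^\bc$, with the loop variable $z=e^{i\sigma}$ and the form
$$(x,y)={\rm Im}\,\frac1{2\pi}\int_{-\pi}^{\pi}(x(\sigma),y(\sigma))_\K\,d\sigma ,$$
where $(.,.)_\K$ is the complex bilinear extension of the Killing form. Let $L^+$ and $L^-$ consist of the loops that extend holomorphically to $|z|<1$ and to $1<|z|\le\infty$, with the value $e$ at $0$ and at $\infty$ respectively. Set
$$G^*=ANL^+,\qquad G_R=L^-K,\qquad G_L=LK.$$
Their Lie algebras are isotropic. Indeed, the integrand is real on $\G_L$, while on $\G^*$ and $\G_R$ only the constant modes contribute, and their pairing is real.

We quote two classical facts.

\medskip\noindent
(I) {\it Iwasawa and Birkhoff factorizations} \cite[Theorems 8.1.1, 8.1.2 and Sec.~8.6]{PS}. Let $L^0K$ be the group of based loops in $K$. The product maps $L^\pm\times K^\bc\times L^0K\to D$ are diffeomorphisms. The product map $L^-\times K^\bc\times L^+\to D$ is a diffeomorphism onto an open set.

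\medskip\noindent
(II) {\it Cartan decomposition} \cite[Ch.~IX, \S1]{He}. Every $K$-orbit in $K^\bc/K$ contains exactly one point $aK$ with $a\in\bar A_+$. Its stabilizer is the centralizer $K_a$ of $a$ in $K$, and $K_a=T$ for $a\in A_+$. The map $K/T\times A_+\to K^\bc/K$ is a diffeomorphism onto a dense open set.

\medskip\noindent
By (I) and $K^\bc=KAN=ANK$, the assumption on (\ref{fac}) holds and $D=G^*G_L$. Hence Sections 2 and 3 apply, and the groupoid is $S_\infty=G_RG^*$.

The paper \cite{K06} works with polynomial loops, and everything below holds for them too. In that case maps and forms are restricted from the smooth loops, and the vectors $xs$ and covectors $\alpha_x$ are taken with polynomial $x$. All our linear operations preserve polynomials, and so do the factorizations (I), for the following reason. If $l=uv$ is polynomial, with $u\in K^\bc L^+$ and $v$ unitary, then the modes of $u=ll^\dagger(u^\dagger)^{-1}$ are bounded from above. The case of $L^-$ is symmetric. If $l=u_-u_+$ is a Birkhoff factorization, the modes of $u_-=lu_+^{-1}$ are bounded from below. In each case one factor is polynomial, and so is the other, since the determinants equal $1$.

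Write $x=x_-+x_0+x_+$ for the negative, constant and positive Fourier parts of $x\in\D$. If $p$ is the projector on $\K$ along $Lie(AN)$, then
$$p_Rx=x_-+px_0,\qquad p_Lx=x_--x_-^\dagger+px_0.$$
The $q$-WZW model at level $\ell>0$ is defined by a twist which multiplies the $n$-th mode by $q^{-n\ell}$ \cite[(4.1), (4.6)]{K06}. Up to an overall factor, its bivector is (\ref{piD}) with $p_R$ replaced by the conjugate of $p_L$ under the twist, which is
$$x\mapsto x_-+px_0-\sum_{n>0}q^{-2n\ell}\,x_{-n}^\dagger z^n .$$
Here $x_{-n}$ is the coefficient of $z^{-n}$. This operator tends to $p_R$ as $q\to\infty$. By Theorem 1, the limiting bivector is thus inverted on $S_\infty$ by the groupoid form $\omega$.

\subsection{Chiral decomposition, symmetry and duality}

We need two lemmas. The first combines (I) and (II), as is done in the proof of \cite[Theorem 4]{K06}.

\head{Lemma 2} {\it Every $u\in G^*$ is the target of an arrow $ka$ with $k\in G_R$ and $a\in\bar A_+$. The element $a$ is unique, and $k$ is unique up to $k\mapsto kt$, $t\in K_a$. The target map makes $G_RA_+$ a principal $T$-bundle over a dense open subset $G^*_{reg}$ of $G^*$.}

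\head{Proof:} By (I), $G^*\cong D/G_L\cong L^-\times K^\bc/K$. Write $k=nk_0$ with $n\in L^-$, $k_0\in K$. The target of $ka$ corresponds to the coset $kaG_L$, that is, to $(n,k_0aK)$. Now apply (II). \fin

\noindent Let $\G_L'\subset\G_L$ and $\G_R'\subset\G_R$ consist of the elements orthogonal to $\A$. Then $\G_L=\G_L'\dotplus\T$ and $\G_R=\G_R'\dotplus\T$.

\head{Lemma 3} {\it For $a\in A_+$ we have $\D=\G_R'\dotplus\T\dotplus\A\dotplus\Ad_a\G_L'$.}

\head{Proof:} The non-constant part of an element of $\G_L'$ is $y-y^\dagger$, where $y=y_+$ is arbitrary. So the positive modes of $x\in\D$ force $y=\Ad_a^{-1}x_+$, and the remaining negative modes belong to $\G_R'$. Among the constants, $\T\dotplus\A$ is the Cartan subalgebra. In the span of the root vectors, $\G_R'$ supplies the anti-Hermitian elements. For an anti-Hermitian $\eta$ in this span, the Hermitian part of $\Ad_a\eta$ is $\sinh(\ad\log a)\eta$. Since no root vanishes on $\log a$, each Hermitian element of the span arises in this way exactly once. \fin

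\noindent The chiral phase space and its dual are
$$M_\infty=G_R\times A_+,\qquad\ti M_\infty=\{(\ti k,\ti a)\in G_L\times A_-:\ \ti a^{-1}\ti k^{-1}\in S_\infty\}.$$
They are embedded in $S_\infty$ by $\chi(k,a)=ka$ and $\ti\chi(\ti k,\ti a)=\ti a^{-1}\ti k^{-1}$. The forms and maps of \cite{K06} are
\begin{align*}
\Omega_\infty&=\jp(da\,a^{-1}\st k^{-1}dk)+\jp\bigl(d\Xi_R\,\Xi_R^{-1}\st a^{-1}da+\Ad_a^{-1}(k^{-1}dk)\bigr),\\
\ti\Omega_\infty&=\jp(d\ti a\,\ti a^{-1}\st\ti k^{-1}d\ti k)+\jp\bigl(d\Xi_L\,\Xi_L^{-1}\st\ti a^{-1}d\ti a+\Ad_{\ti a}^{-1}(\ti k^{-1}d\ti k)\bigr),
\end{align*}
$$\phi(k_l,a,k_r)=k_la\,\Xi_R(k_ra),\qquad U(k,a)=(\Xi_R(ka)^{-1},a^{-1}).$$
In the two forms, $\Xi_R$ is evaluated at $ka$ and $\Xi_L$ at $\ti a^{-1}\ti k^{-1}$. The formula for $\Omega_\infty$ makes sense for all $a\in A$. We can now state the main theorem.

\head{Theorem 2} {\it
1) {\rm (Decomposition.)} The map $\phi$ sends $G_R\times\bar A_+\times G_R$ onto $S_\infty$. Its fibres are the sets $\{(k_lt,a,k_rt):t\in K_a\}$, and
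$$\phi^*\omega=\Omega_\infty(k_l,a)-\Omega_\infty(k_r,a).$$
2) {\rm (Reduction.)} The form $\Omega_\infty$ is symplectic on $M_\infty$. The symplectic reduction of $(M_\infty,\Omega_\infty)\times(M_\infty,-\Omega_\infty)$ by the diagonal action of $T$, at the level $a_l=a_r$, is the dense open subset $\phi(G_R\times A_+\times G_R)$ of $(S_\infty,\omega)$.

\smallskip\noindent
3) {\rm (Symmetry.)} The map $\Lambda_L\circ\chi:M_\infty\to(G^*,\Pi^*_{op})$ is Poisson. Its right Poisson-Lie symmetry is the action $(k,a)\mapsto(h^{-1}k,a)$ of $G_R$.

\smallskip\noindent
4) {\rm (Duality.)} The map $U:M_\infty\to\ti M_\infty$ is a diffeomorphism, $U^*\ti\Omega_\infty=-\Omega_\infty$, and $\ti\Omega_\infty$ is symplectic. The map $\Lambda_R\circ\ti\chi:\ti M_\infty\to(G^*,\Pi^*)$ is Poisson. Its right Poisson-Lie symmetry is the infinitesimal action $(\ti k,\ti a)\mapsto(\ti h^{-1}\ti k,\ti a)$ of $G_L$. The map $U$ interchanges the left and the right symmetries of the two models.}

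\head{Proof:} We first translate the definitions. The embeddings identify $M_\infty$ with the arrows whose source lies in $A_+$, and $\ti M_\infty$ with the arrows whose target lies in $A_+$. For $ka=cg$ we have $U(k,a)=(g,a^{-1})$, so (\ref{div}) gives
\begin{equation}\label{dict}
\phi(k_l,a,k_r)=(k_la)/(k_ra),\qquad\ti\chi(U(k,a))=ag^{-1}=\overline{ka}.
\end{equation}
Thus $U$ is the inversion of arrows, and in particular a diffeomorphism onto $\ti M_\infty$. Since $\Xi_R(ka)=g^{-1}$ and $\Xi_L(\overline{ka})=k^{-1}$, the two forms read, in the notation of Lemma 1 with $b=a$,
$$2\Omega_\infty=(\beta\st\kappa)-(\gamma\st\beta+\kappa),\qquad 2U^*\ti\Omega_\infty=-(\beta\st\gamma)+(\kappa\st\beta-\gamma).$$
These are (\ref{F}) and its negative. As inversion reverses $\omega$, we have
\begin{equation}\label{res}
\Omega_\infty=\chi^*\omega,\qquad\ti\Omega_\infty=\ti\chi^*\omega,\qquad U^*\ti\Omega_\infty=-\Omega_\infty.
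\end{equation}

1) In a groupoid, $s=s_l/s_r$ holds precisely when the target of $s_r$ is the source of $s$ and $s_l=s\circ s_r$. So the preimages of $s$ under $\phi$ correspond to the arrows $k_ra$ ending at the source of $s$, with $k_l=\Xi_L(s)k_r$. Lemma 2 shows that such arrows exist and gives their ambiguity. The formula for $\phi^*\omega$ is (\ref{sub}).

2) At $s=ka$ we have $T_sM_\infty=k(\G_R\dotplus\A)a$ and $s\G_L'=k(\Ad_a\G_L')a$. Lemma 3 gives
\begin{equation}\label{orth}
T_sS_\infty=T_sM_\infty\dotplus s\G_L'.
\end{equation}
The summands are $\omega$-orthogonal by (\ref{mom}), because $b^{-1}db$ is $\A$-valued on $M_\infty$. Hence a vector in the kernel of $\Omega_\infty$ lies in the kernel of $\omega$, and vanishes. Moreover, the restriction of $\alpha_x$ to $M_\infty$ equals $\Omega_\infty(.,w)$, where $w$ is the first component of $\Pi_D(.,\alpha_x)$ in (\ref{orth}). Since $\Omega_\infty$ is closed by (\ref{res}), it is symplectic.

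For $\tau\in\T$, the field $s\tau=k\tau a$ generates $k\mapsto kt$, and (\ref{mom}) gives $\Omega_\infty(.,s\tau)=d(\tau,\log a)$. So the diagonal action has the moment map $\log a_l-\log a_r$, a submersion with zero level $G_R\times A_+\times G_R$. By the proof of 1), this level, with the projection $\phi$, is the pull-back of the $T$-bundle of Lemma 2 under the source map. Its base is the dense open set $G_RG^*_{reg}$, and 1) identifies the reduced form with $\omega$.

3) The fields $\xi s$, $\xi\in\G_R$, are tangent to $M_\infty$. Apply part 3 of Theorem 1.

4) Inversion reverses $\omega$, so it preserves the regular covectors $\omega(.,w)$ and carries the symplectic submanifold $M_\infty$ to a symplectic submanifold. The fields $s\eta$, $\eta\in\G_L$, preserve the target, so they are tangent to $\ti M_\infty$. Part 3 of Theorem 1 applies again, and $s\mapsto s\ti h$ means $\ti k\mapsto\ti h^{-1}\ti k$. Finally, $\Lambda_R(\bar s)=\Lambda_L(s)^{-1}$, and $u\mapsto u^{-1}$ exchanges $\rho_x$ with $-\lambda_x$. For the inverses $\Pi^\infty,\ti\Pi^\infty$ of the two forms, this gives
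$$U_*\Pi^\infty(.,\Lambda_L^*\lambda_x)=\ti\Pi^\infty(.,\Lambda_R^*\rho_x),\qquad U_*\Pi^\infty(.,\Lambda_L^*\rho_x)=\ti\Pi^\infty(.,\Lambda_R^*\lambda_x),$$
which is the interchange of the symmetries. \fin

\noindent{\bf Remark.} The paper \cite{K06} does not distinguish $A_+$ from $\bar A_+$, but the distinction is necessary. For example, $e=\phi(t,e,t)$ for every $t\in K$, and by 1) the unit has no other representation. Thus surjectivity of $\phi$ requires the closed chamber, while the ambiguity reduces to $T$ only in the open one. Theorem 2 covers both cases.

\subsection{Exchange relations}

The splitting (\ref{orth}) also inverts the chiral forms explicitly. This is a Dirac bracket computation; dynamical $r$-matrices were obtained by such computations in \cite{FGP,Fe}. Lemma 3 defines two projectors: $Q_a$ on $\Ad_a^{-1}\G_R'\dotplus\A$ along $\G_L$, and $\ti Q_a$ on $\Ad_a\G_L'\dotplus\A$ along $\G_R$.

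\head{Corollary} {\it Put $x'=\Ad_s^{-1}x$. At $s=ka\in M_\infty$ and at $s=a\ti k^{-1}\in\ti M_\infty$, respectively,}
\begin{equation}\label{ex}
\Pi^\infty(.,\alpha_x)=(p_Rx)s-s\,Q_ax',\qquad\ti\Pi^\infty(.,\alpha_x)=s\,p_Lx'-(\ti Q_ax)s.
\end{equation}

\head{Proof:} By (\ref{piD}), $\Pi_D(.,\alpha_x)=(p_Rx)s-sy$ with $y=x'-p_Lx'\in\G^*$. We must take the first component of this vector in (\ref{orth}). The vectors $(p_Rx)s$ and $sQ_ay=sQ_ax'$ are tangent to $M_\infty$. The remainder $y-Q_ay$ lies in $\G_L'$, since both $y$ and $Q_ay$ are orthogonal to $\A$. This proves the first formula.

The tangent space of $\ti M_\infty$ is $(\A\dotplus\Ad_a\G_L)s$. By Lemma 3 and (\ref{mom}), $\G_R's$ is an $\omega$-orthogonal complement to it. The same argument now applies to $\Pi_D(.,\alpha_x)=s\,p_Lx'-(x-p_Rx)s$. \fin

\noindent{\bf Remark.} Let $\Delta_a$ be $\coth(\ad\log a)$ on the root vectors and zero on the Cartan subalgebra. The proof of Lemma 3 gives
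\begin{align*}
Q_ax&=x_-+x_+^\dagger+\jp(1-\Delta_a)(x_0+x_0^\dagger),\\
\ti Q_ax&=x_+-\Ad_a^2\,x_+^\dagger+\jp(1+\Delta_a)(x_0+x_0^\dagger).
\end{align*}
The complex linear part of $i(2Q_a-1)$ is $x\mapsto i(x_--x_+)-i\Delta_ax_0$, and that of $i(2\ti Q_a-1)$ is its negative. The integral kernel of this operator is the trigonometric dynamical $r$-matrix $r(a)+C\cot\frac{\sigma-\sigma'}2$ of \cite[(4.36), (4.58)]{K06}. So (\ref{ex}) is the operator form of the exchange relations in the two pictures.

\section{Conclusions and outlook}

The chiral decomposition, the chiral symmetry and the duality of the $q\to\infty$ WZW model all follow from its symplectic groupoid. The two chiral descriptions have the same shape because they are restrictions of one form, to the arrows leaving the Weyl chamber and to the arrows entering it. The loop group matters only through the factorizations (I) and Lemmas 2 and 3.

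The argument should therefore extend to other doubles in which the $G_R$-orbits on $D/G_L$ have a good cross-section. Finite $q$ is a natural case to try, with the Weyl alcove in place of the chamber. We have not pursued this here.

\end{document}
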